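\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Hodge pencils of flat connections are periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

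\begin{abstract}
A pencil of flat connections $\nabla(s)=d-sB$ is periodic if $\nabla(s+1)$ is gauge equivalent to $\nabla(s)$ for generic $s$. Etingof and Varchenko showed that periodicity determines the spectrum of the $p$-curvature and implies global nilpotence. We prove that periodicity is in turn forced by Hodge theory. Namely, let $\nabla$ be a logarithmic pencil with rational exponents on an open subset of an affine space. Suppose that $\nabla(s)$ is unitary, or more generally underlies a polarizable complex variation of Hodge structure, for a sequence of nonzero real $s$ tending to $0$. Then $\nabla(ms)$ is periodic for some integer $m\ge1$. No rigidity or integrality is assumed. It follows that a pencil whose rational members are of geometric origin is periodic after rescaling, which is a statement of Andr\'e--Oort type. It also follows that on a variety defined over $\overline\Q$ this analytic hypothesis makes the pencil definable over $\overline\Q$, determines the spectrum of its $p$-curvature, and makes it globally nilpotent at every rational $s$.
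\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A flat connection of {\bf geometric origin} has strong properties at every place. Over $\C$ it underlies a variation of Hodge structure, and by a theorem of Katz its reduction modulo almost every prime $p$ has nilpotent $p$-curvature. Passing between these two properties without the help of the geometry is difficult. For a single connection the first does not imply the second, since there are continuous families of unitary connections. The purpose of this paper is to show that for a linear family of connections it does.

The link is the notion of a {\bf periodic pencil}, due to Etingof and Varchenko \cite{EV1}. This is a family $\nabla(s)=d-sB$ admitting a shift operator (or contiguity relation) between $\nabla(s)$ and $\nabla(s+1)$. In \cite{EV2} they proved that the $p$-curvature of such a pencil is isospectral to $(s-s^p)B^{(1)}$, where $B^{(1)}$ is the Frobenius twist of $B$. In particular, the rational members are globally nilpotent. In their examples (KZ, Casimir, Dunkl and quantum connections) periodicity comes from additional structure, such as a quantum group, a Hecke algebra or an integral representation. This leaves open whether periodicity is a feature of these examples, or is present in every pencil whose members come from geometry.

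Our main result (Theorem \ref{main}) is that it is always present, and that Hodge theory alone accounts for it. Call a logarithmic pencil on an open subset of $\mathbb A^r$ a {\bf Hodge pencil} if $\nabla(s)$ underlies a polarizable complex variation of Hodge structure for a sequence of nonzero real $s\to0$. For example, this holds if the monodromy is unitary for small real $s$. We prove that {\it a Hodge pencil with rational exponents becomes periodic after replacing $s$ by $ms$, for some integer $m\ge1$.} The rank and the singular locus are arbitrary, and the connections need not be rigid.

This has two consequences. The first is a dichotomy of Andr\'e--Oort type (Corollary \ref{AO}): either a pencil is periodic after rescaling, or none of its rational members in some punctured neighborhood of $s=0$ is of geometric origin. Here each member may come from its own family of varieties, with no relation between these families. The second is an archimedean criterion for global nilpotence (Corollary \ref{pcurv}): the conclusions of \cite{EV2} hold for every Hodge pencil with rational exponents on a variety defined over $\overline\Q$. We do not prove that periodic pencils are of geometric origin, which is what the Andr\'e--Bombieri--Dwork conjecture predicts (\cite{EV2}, Subsection 3.7).

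The proof rests on an identity (Theorem \ref{twistor}). Nonabelian Hodge theory attaches to $\nabla(a+ib)$ a family of flat connections indexed by $\lambda\in\C^\times$, its {\bf twistor line}. For a Hodge pencil this line stays inside the pencil: its member with index $\lambda$ has the monodromy character of
$$
\nabla\bigl(a+\tfrac{ib}{2}(\lambda^{-1}+\lambda)\bigr).
$$
We check this near $s=0$, and continue it analytically through complex $s$, going around the real points where the monodromy is resonant or reducible. The identity bounds the degree in $s$ of infinitely many Schlesinger transforms of the pencil. A rigidity argument then shows that two of them coincide.

The harmonic metrics we use are those of Simpson \cite{Si1}. Their construction by loop group factorization goes back to \cite{DPW}, and was applied to Fuchsian systems with small weights by Heller, Heller and Traizet \cite{HHT} and by Heller, Heller and Meneses \cite{HHM}. Analytic dependence of harmonic metrics on parabolic weights was studied by Kim and Wilkin \cite{KW}; we prove the version that we need. The scaling in Subsection \ref{degree} is that of Gaiotto's conformal limit \cite{G} (see \cite{CFW} for the parabolic case). Pencils preserving a Hermitian form are central in \cite{CHL}, and de Borbon and Panov \cite{BP} showed that general Dunkl connections on $\C^2$ preserve none. We are not aware of an earlier result deducing contiguity relations from unitarity.

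Section 2 collects the results that we quote. Section 3 states the main theorem and reduces it to a special case. Section 4 proves the twistor identity, and Section 5 deduces periodicity from it. Section 6 contains the applications and some remarks on the hypotheses.

\section{Preliminaries}

We work over $\C$, and $V$ denotes a vector space of dimension $N$.

\subsection{Logarithmic pencils}\label{pencils}

Let $X\subset\mathbb A^r$ be the complement of distinct irreducible hypersurfaces $f_j=0$. A {\bf logarithmic pencil} is a family of flat connections
$$
\nabla(s)=d-sB,\qquad B=\sum_jB_j\,d\log f_j,\qquad B_j\in\operatorname{End}V,
$$
on the trivial bundle $X\times V$. Its {\bf exponents} are the eigenvalues of the $B_j$ and of $-\sum_j\deg(f_j)B_j$. For $X=\PP^1\setminus S$ we write $B_j$ for the residue of $B$ at $z_j\in S$.

Let $\rho_s$ be the monodromy representation of $\nabla(s)$ and $\chi_s$ its character. For each loop $\gamma$, the function $\chi_s(\gamma)$ is entire in $s$. We call the pencil {\bf irreducible} if some $\rho_s$ is irreducible. By Burnside's theorem, $\rho_s$ is then irreducible outside a closed discrete set of $s$.

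The pencil is {\bf periodic} if there is $A\in GL(V)(\C(s)[X])$ with $\nabla(s+1)\circ A=A\circ\nabla(s)$. By \cite{EV1}, Theorem 4.1, a logarithmic pencil is periodic if $\rho_{s+1}\cong\rho_s$ for all $s$ outside a countable set.

\begin{lemma}\label{small}
Let $X=\PP^1\setminus S$.

(i) For small $s\ne0$, every flat endomorphism of $\nabla(s)$ is a constant matrix commuting with all $B_j$.

(ii) The function $s\mapsto\chi_s$ determines the traces of all words in the $B_j$.
\end{lemma}

\begin{proof}
(i) A flat endomorphism is rational, and its order at $z_j$ is an eigenvalue of $s\ad B_j$. For small $s$ it therefore has no poles.

(ii) For a simple loop $\gamma_j$ around $z_j$ we have $\rho_s(\gamma_j)-1=2\pi isB_j+O(s^2)$. Take traces of products of these matrices.
\end{proof}

\subsection{Harmonic metrics}

Let $D$ be a flat connection on a Riemann surface. Given a Hermitian metric $h$, write $D=d_A+\Psi$, with $d_A$ unitary and $\Psi=\phi+\phi^*$ Hermitian, $\phi$ being of type $(1,0)$. The metric is {\bf harmonic} if $d_A^*\Psi=0$. Equivalently, the connections
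\begin{equation}\label{family}
d_A+\lambda^{-1}\phi+\lambda\phi^*,\qquad\lambda\in\C^\times,
\end{equation}
are all flat. If $h_0,h_1$ are harmonic, then the distance between them is subharmonic, and $w=h_0^{-1}h_1$ satisfies
\begin{equation}\label{bochner}
\Delta\Tr w=|w^{-1/2}Dw|_{h_0}^2 .
\end{equation}
The linearization of the equation $d_A^*\Psi=0$ is, up to a constant factor, the operator
\begin{equation}\label{lin}
L\xi=d_A^*d_A\xi+\textstyle\sum_i[\Psi_i,[\Psi_i,\xi]]
\end{equation}
on Hermitian endomorphisms, where $\Psi_i$ are the components of $\Psi$ in an orthonormal frame. If $L\xi=0$, then $\Delta|\xi|^2=2|D\xi|^2$. Recall that a bounded subharmonic function on $\PP^1\setminus S$ is constant.

We use Simpson's existence theorem (\cite{Si1}, Sections 5--7) in the following case. An irreducible local system on $\PP^1\setminus S$ with diagonalizable local monodromies has a harmonic metric for which, in each sector at a puncture, the norm of each nonzero flat section is bounded above and below.

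\subsection{Variations of Hodge structure}\label{vhs}

We call a flat connection {\bf Hodge} if it underlies a polarizable complex variation of Hodge structure. This means that the bundle has a smooth decomposition $\bigoplus_pH^p$ and a flat Hermitian form $Q$ with two properties. First, the $H^p$ are orthogonal, and $(-1)^pQ$ is positive definite on $H^p$; this defines the {\bf Hodge metric}. Second, for this metric $d_A$ preserves $H^p$ and $\phi$ maps $H^p$ to $H^{p-1}$. We put $F^p=\bigoplus_{q\ge p}H^q$. Unitary connections are Hodge. We need the following facts.

(H1) A Hodge connection on a smooth quasiprojective variety has semisimple monodromy, and its irreducible summands are Hodge (\cite{D}, 1.12 and 1.13).

(H2) On a curve, the Hodge metric is harmonic, and the curvature of $\det F^p$ is a fixed positive multiple of $\bigl|\phi|_{H^p}\bigr|^2$.

(H3) If the local monodromy at a puncture is diagonalizable, then nonzero flat sections have Hodge norm bounded above and below in sectors. The $F^p$ extend to subbundles of any logarithmic extension whose residue eigenvalues lie in a real interval of length less than $1$ (\cite{Sch,SS}).

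\subsection{Middle convolution}\label{mc}

Let $B=\sum_jB_j\frac{dz}{z-z_j}$ define an irreducible pencil of rank at least $2$ on a punctured affine line, and suppose that $\sum_jB_j=c$ is a nonzero scalar. Let $\nu\ne0$ be a rational number such that $c+\nu$ and all $B_j+\nu$ are invertible. Define operators on $\widetilde V=\bigoplus_jV/\ker B_j$ by
$$
\widetilde B_j(v_1,v_2,\dots)=\Bigl(0,\dots,0,\ \nu v_j+\sum_iB_iv_i,\ 0,\dots,0\Bigr),
$$
with the nonzero entry in place $j$. Let $\widetilde\rho_s$ be the monodromy of the pencil with these residues. By \cite{DR}, Theorems 1.2 and 2.4, for $s$ outside a closed discrete set the representation $\widetilde\rho_s$ is irreducible, and
$$
\widetilde\rho_s\cong MC_q(\rho_s),\qquad\rho_s\cong MC_{q^{-1}}(\widetilde\rho_s),\qquad q=e^{2\pi is\nu},
$$
where $MC$ is Katz's middle convolution. If $|q|=1$, then $MC_q$ takes Hodge local systems to Hodge local systems \cite{DS}.

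The matrix $\widetilde B_j$ is conjugate to $(B_j+\nu)|_{V/\ker B_j}\oplus0$. Also $\sum_j\widetilde B_j-\nu$ is $c$ times an idempotent. Thus the new residue at $\infty$ is diagonalizable, the Jordan blocks of $B_j$ with eigenvalue $0$ shrink by one, and the other blocks keep their size.

\subsection{Cyclic subgroups of algebraic groups}

The following is a form of the Skolem--Mahler--Lech theorem.

\begin{theorem}[\cite{CS}, Theorem 7]\label{SML}
Let $\Gamma$ be a connected commutative algebraic group over $\C$, and let $g\in\Gamma$ generate a Zariski dense subgroup. Then every infinite set of powers of $g$ is Zariski dense in $\Gamma$.
\end{theorem}

\section{Hodge pencils}

\subsection{The main theorem}

\begin{definition}
A logarithmic pencil $\nabla$ is a {\bf Hodge pencil} if there is a sequence of nonzero real numbers $s_k\to0$ such that every $\nabla(s_k)$ is Hodge.
\end{definition}

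\begin{theorem}\label{main}
Let $\nabla$ be a Hodge pencil with rational exponents on an open subset $X\subset\mathbb A^r$. Then the pencil $\nabla(ms)$ is periodic for some integer $m\ge1$.
\end{theorem}

The proof is completed in Subsection \ref{end}.

\subsection{Reduction to diagonalizable residues on $\PP^1$}\label{reduction}

Restrict $\nabla$ to a generic line. This gives a Hodge pencil on $\PP^1\setminus S$ with the same exponents, and $\pi_1(\PP^1\setminus S)\to\pi_1(X)$ is surjective by Zariski's theorem. By (H1) and Lemma \ref{small}(i), the pencil is a direct sum of irreducible pencils, and each of them is a Hodge pencil. By Subsection \ref{pencils}, it is therefore enough to prove the following statement.

\smallskip
$(*)$ {\it For an irreducible Hodge pencil on $\PP^1\setminus S$ with rational exponents, there is an integer $m\ge1$ such that $\chi_{s+m}=\chi_s$ for all $s$.}
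\smallskip

The hypothesis and the conclusion of $(*)$ are unchanged if we multiply $B$ by a nonzero rational number, or add to $B$ a scalar logarithmic form with rational residues.

Suppose some $B_j$ is not diagonalizable. Choose the point $\infty$ outside $S$. Add a scalar form so that one of the nontrivial Jordan blocks has eigenvalue $0$, and so that the residue at $\infty$ is a nonzero scalar. Now apply Subsection \ref{mc}. We obtain an irreducible Hodge pencil with rational exponents, for which the sum of the ranks of the nilpotent parts of the residues is smaller. If $(*)$ holds for the new pencil, then it holds for the old one, since $\rho_s\cong MC_{q^{-1}}(\widetilde\rho_s)$ and $q$ is periodic in $s$. By induction, all residues may be assumed diagonalizable.

The case $N=1$ is trivial. So from now until the end of Section 5 we make the following assumptions.

\smallskip
{\it The pencil $\nabla$ is an irreducible Hodge pencil on $X=\PP^1\setminus S$, with $N\ge2$, $\Tr B=0$ and $s_k>0$. The residues $B_j$ are diagonalizable with integer eigenvalues.}
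\smallskip

Let $\kappa$ be the largest absolute value of these eigenvalues.

\subsection{Frames at the punctures}

Let $\Omega$ be the set of $s\in\C$ such that $\rho_s$ is irreducible and $s(\theta-\theta')\notin\Z$ for any two distinct eigenvalues $\theta,\theta'$ of the same $B_j$. Its complement is closed and discrete, so $\Omega$ is connected.

Let $z=e^{-t+i\varphi}$ be a local coordinate at $z_j$. We give $X$ a conformal metric equal to $dt^2+d\varphi^2$ on the ends. For $s\in\Omega$, the connection $\nabla(s)$ has a fundamental solution $g_j(s,z)z^{sB_j}$, where $g_j$ is holomorphic and $g_j(s,0)=1$. We call
$$
e_j(s)=g_j(s,z)\,|z|^{sB_j}
$$
the {\bf model frame}. In this frame $\nabla(s)=d-isB_j\,d\varphi$. A metric is called {\bf bounded} if it is bounded together with its inverse in all model frames. By (H3), Hodge metrics are bounded.

For $n\in\Z$, let $\cE_n(s)$ be the extension of $\cO_X\otimes V$ to $\PP^1$ defined by the frames $g_j(s,z)z^{nB_j}$. It has degree $0$, and in these frames $\nabla(s)=d-(s-n)B_j\,dz/z$. We call it the $n$-th {\bf Schlesinger transform} of $\nabla(s)$. Thus $\cE_0(s)=\cO_{\PP^1}\otimes V$.

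\subsection{The Hodge filtration near an integer}

\begin{lemma}\label{filt}
There are constants $C>0$ and $0<\ep_0<1/(4\kappa)$, depending only on $B$, with the following property. Let $n\in\Z$ and $0<\ep<\ep_0$. Suppose that $a=n+\ep$ lies in $\Omega$, that $\nabla(a)$ is Hodge, and that $\cE_n(a)$ is trivial. Then:

(i) the $F^p$ are constant subbundles of $\cE_n(a)$;

(ii) $\int_X|\phi|^2\le C\ep$;

(iii) a holomorphic section of $\bigoplus_pF^p/F^{p+1}$ over $X$ whose norm is $O(|z|^{-1/2})$ at the punctures is constant.
\end{lemma}

\begin{proof}
By (H3), the $F^p$ extend to subbundles of $\cE_n(a)$. Fix $j$, and let $f_i$ be the columns of $g_jz^{nB_j}$ in an eigenbasis of $B_j$, with eigenvalues $\theta_i$. The frame $|z|^{\ep\theta_i}f_i$ differs from the model frame by a diagonal unitary matrix.

Any two flags in a vector space have a common adapted basis. So $\cE_n(a)$ has a local frame $v_i$, adapted to $F$, such that
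\begin{equation}\label{adapted}
v_i(0)\in\operatorname{span}\{f_l(0):\theta_l\le\theta_i\}.
\end{equation}
Write $v_i=\sum_lc_{li}(z)f_l$. The matrix expressing $|z|^{\ep\theta_i}v_i$ through $|z|^{\ep\theta_l}f_l$ has entries $c_{li}(z)|z|^{\ep(\theta_i-\theta_l)}$. By \eqref{adapted}, it equals a constant invertible block diagonal matrix plus $O(|z|^\delta)$, for some $\delta>0$. Hence the Hodge metric and its inverse are bounded in the frame $|z|^{\ep\theta_i}v_i$.

By (H2) and the Poincar\'e--Lelong formula, there is a universal constant $c>0$ such that
$$
c\int_X\bigl|\phi|_{H^p}\bigr|^2=\deg F^p+\ep\vartheta_p,\qquad|\vartheta_p|\le N|S|\kappa .
$$
A subbundle of a trivial bundle has degree at most $0$, and it is constant if its degree is $0$. For small $\ep_0$ this gives (i) and (ii). For (iii), the coefficients of such a section in the frame induced by the $v_i$ are $O(|z|^{-3/4})$, so they have no poles.
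\end{proof}

\section{Twistor lines of a Hodge pencil}

\subsection{Analytic dependence of the harmonic metric}

Using cutoff functions, extend the model frames to a smooth gauge transformation $e(s)$ over $X$, of determinant $1$ and holomorphic in $s\in\Omega$. Put $D_s=e(s)^{-1}\circ\nabla(s)\circ e(s)$. Fix a metric $k$ of determinant $1$ on $X\times V$ which is constant on the $j$-th end and makes $B_j$ Hermitian there.

Let $\mathfrak z_j$ be the space of traceless Hermitian matrices commuting with $B_j$. For $\delta>0$, let $\mathcal X_\delta$ be the Banach space of traceless Hermitian endomorphisms of class $C^{2,1/2}$ which on the $j$-th end lie in $\mathfrak z_j+e^{-\delta t}C^{2,1/2}$. Here $C^{l,1/2}$ denotes H\"older spaces for the cylindrical metric.

\begin{proposition}\label{analytic}
For $s\in\Omega$, the connection $D_s$ has a unique bounded harmonic metric $h_s=ke^{u(s)}$ of determinant $1$. Near each point of $\Omega$, the map $u$ is real analytic with values in $\mathcal X_\delta$, for some $\delta>0$.
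\end{proposition}

\begin{proof}
Existence is Simpson's theorem. Uniqueness follows from \eqref{bochner} and irreducibility.

We first show that $u=u(s)$ lies in some $\mathcal X_\delta$. On the $j$-th end, the metrics $ke^c$ with $c\in\mathfrak z_j$ are harmonic. For $s=a+ib$, the corresponding operator \eqref{lin} is $-\partial_t^2+L_j$, where
$$
L_j=-(\partial_\varphi-ia\ad B_j)^2+b^2(\ad B_j)^2 .
$$
The eigenvalues of $L_j$ are $|l-s(\theta-\theta')|^2$ with $l\in\Z$. Since $s\in\Omega$, its kernel on traceless Hermitian endomorphisms is $\mathfrak z_j$.

The interior estimates for harmonic maps bound all derivatives of $u$. By \eqref{bochner}, $D_se^u$ is square integrable on the end, so it tends to $0$. Hence on distant circles $u$ is close to an element of $\mathfrak z_j$. Put
$$
\omega(T)=\inf_{c\in\mathfrak z_j}\ \sup_{t\ge T}\ \operatorname{dist}(h_s,ke^c).
$$
By the maximum principle the supremum is attained on the circle $t=T$, so $\omega(T)\to0$. A bounded solution of $(-\partial_t^2+L_j)\xi=0$ on a half-cylinder converges exponentially to an element of $\mathfrak z_j$, with uniform constants. Dividing by $\omega(T)$ and using compactness, we find $T_0$ such that $\omega(T+T_0)\le\frac12\omega(T)$ for all large $T$. With the interior estimates, this gives $u\in\mathcal X_\delta$ for small $\delta$.

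Now for any $u\in\mathcal X_\delta$ write $e^{u/2}D_se^{-u/2}=d_A+\Psi$ with respect to $k$. The expression $d_A^*\Psi$ vanishes on the $j$-th end if $u\in\mathfrak z_j$ there. So it defines a real analytic map from $\Omega\times\mathcal X_\delta$ to the space of traceless Hermitian endomorphisms in $e^{-\delta t}C^{0,1/2}$. At a solution, its derivative in $u$ is the operator $L$ of \eqref{lin} composed with an automorphism of $\mathcal X_\delta$.

For small $\delta$, the operator $L$ on $e^{-\delta t}C^{2,1/2}$ is Fredholm of index $-\sum_j\dim\mathfrak z_j$, by the theory of elliptic operators on cylindrical ends \cite{LM,MP}. So on $\mathcal X_\delta$ it has index $0$. Its kernel consists of flat traceless endomorphisms, hence is zero. The analytic implicit function theorem and uniqueness finish the proof.
\end{proof}

\subsection{The twistor identity}

For $s=a+ib\in\Omega$, write $e^{u(s)/2}D_se^{-u(s)/2}=d_A+\phi+\phi^*$, and let $\cA(s,\lambda)$ be the flat connection \eqref{family}. It acts on the fixed Hermitian bundle $(X\times V,k)$ and is real analytic in $s$. Put
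$$
\sigma=a+\tfrac{ib}2(\lambda^{-1}+\lambda),\qquad\beta=\tfrac{ib}2(\lambda^{-1}-\lambda),
$$
so that $\sigma-\beta=a+ib\lambda$. On the $j$-th end we have $\phi+\phi^*=bB_j\,d\varphi+O(e^{-\delta t})$, and therefore
\begin{equation}\label{asym}
\cA(s,\lambda)=d-i\sigma B_j\,d\varphi+\beta B_j\,dt+O(e^{-\delta t}).
\end{equation}

\begin{theorem}\label{twistor}
For all $s\in\Omega$ and $\lambda\in\C^\times$, the monodromy character of $\cA(s,\lambda)$ is $\chi_\sigma$.
\end{theorem}

\begin{proof}
Let $a=s_k$ with $k$ large, so that Lemma \ref{filt} applies with $n=0$. The Hodge filtration is then given by constant subspaces $F^p\subset V$, and $BF^p\subset F^{p-1}\otimes\Omega^1_X$. In Steps 1--4 we prove the identity to all orders in $b$ at $s=a$.

\smallskip
{\bf Step 1. A flat pairing.} The entire functions $\chi_s(\gamma)$ and $\overline{\chi_{\bar s}(\gamma^{-1})}$ agree at all points $s_k$, so they are equal. Since $\rho_a$ is irreducible, for $s$ near $a$ the flat sesquilinear pairings between $\nabla(\bar s)$ and $\nabla(s)$ form a holomorphic line bundle. Choose a section $v^*G(s,x)w$ which equals the polarization $Q$ at $s=a$. Replacing $G(s)$ by $\frac12(G(s)+G(\bar s)^*)$, we may assume that $G(\bar s)^*=G(s)$. Since this pairing is flat and single valued, in the model frames it is constant, and distinct eigenspaces of $B_j$ are orthogonal for it.

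Now treat $b$ as a formal variable. Let
$$
K=\C[\lambda^{\pm1}][[b]],\qquad K_+=\C[\lambda][[b]].
$$
Let $\dagger$ be the antilinear involution of $K$ with $b^\dagger=b$ and $\lambda^\dagger=-\lambda^{-1}$, combined with transposition on matrices. Then $\sigma^\dagger=\sigma$, $\beta^\dagger=-\beta$ and $K_+\cap K_+^\dagger=\C[[b]]$. So
$$
\langle v,w\rangle_x=v^\dagger G(\sigma,x)w
$$
is a Hermitian form on $V\otimes K$ which is flat for $\nabla(\sigma)$.

\smallskip
{\bf Step 2. A lattice with an orthonormal basis.} The element $\mu=\lambda\sigma$ lies in $K_+$ and is invertible in $K$. Put
$$
\Lambda=\sum_pF^p\otimes\mu^{-p}K_+\ \subset\ V\otimes K .
$$
This is a free $K_+$-module which does not depend on $x$, and $\sigma B$ maps it to $\lambda^{-1}\Lambda\otimes\Omega^1_X$.

Let $y_i\in H^{p_i}$ be a local orthonormal frame for the Hodge metric. Then the vectors $\lambda^{-p_i}y_i$ form a basis of $\Lambda/b\Lambda$. This basis is orthonormal, because $(\lambda^{-p})^\dagger\lambda^{-p}=(-1)^p$. Suppose that a basis of $\Lambda$ has Gram matrix $1+b^lE$ modulo $b^{l+1}$. Write $E=E_++E_+^\dagger$ with $E_+$ polynomial in $\lambda$, and multiply the basis by $1-b^lE_+$. The new Gram matrix is $1$ modulo $b^{l+1}$. By induction, $\Lambda$ has an orthonormal basis depending smoothly on $x$, locally on $X$.

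Two such bases differ by a matrix $U\in GL_N(K_+)$ with $U^\dagger=U^{-1}$. Such a matrix is unitary and does not depend on $\lambda$. So there is a well defined metric $\widehat h$ on $X\times V[[b]]$ for which the specializations of these bases at $\lambda=1$ are orthonormal.

Let $\alpha$ be the connection form of $\nabla(\sigma)$ in such a basis. Its $(0,1)$ part has entries in $K_+$, its $(1,0)$ part has entries in $\lambda^{-1}K_+$, and $\alpha^\dagger=-\alpha$. Hence
$$
\alpha=A+\lambda^{-1}\phi+\lambda\phi^*,
$$
where $A$ is skew-Hermitian, $\phi$ has type $(1,0)$, and neither depends on $\lambda$. At $\lambda=1$ we have $\sigma=a+ib$. Thus $\widehat h$ is a formal harmonic metric for $\nabla(a+ib)$, and its family \eqref{family} is gauge equivalent to $\nabla(\sigma)$.

\smallskip
{\bf Step 3. Boundedness.} We claim that in the model frame $e_j(a+ib)$ every Taylor coefficient of $\widehat h$ is bounded. Choose a basis $v_i\in F^{p_i}$ of $V$, adapted to $F$ and satisfying \eqref{adapted}. Let $\widehat v_i$ be the component of $v_i$ in the $\theta_i$-eigenspace of $B_j$. As in Lemma \ref{filt},
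\begin{equation}\label{limit}
e_j(s)^{-1}|z|^{s\theta_i}v_i=\widehat v_i+O(|z|^\delta),
\end{equation}
uniformly for complex $s$ near $a$. The vectors
$$
w_i=\mu^{-p_i}|z|^{(a+ib\lambda)\theta_i}v_i=\mu^{-p_i}|z|^{-\beta\theta_i}\cdot|z|^{\sigma\theta_i}v_i
$$
form a basis of $\Lambda$. By \eqref{limit} and Step 1,
$$
\langle w_i,w_l\rangle=|z|^{\beta(\theta_i-\theta_l)}\bigl(c_{il}+O(|z|^\delta)\bigr),
$$
where $c_{il}\in K$ is constant, $c_{il}=0$ unless $\theta_i=\theta_l$, and the error term is understood coefficient by coefficient. The coefficients of $|z|^{\beta(\theta_i-\theta_l)}$ are polynomials in $\log|z|$. So this Gram matrix has bounded coefficients.

The frame $|z|^{a\theta_i}v_i$ is related to a frame $y_i$ as in Step 2 by a matrix which preserves $F$ and is bounded together with its inverse. So the corresponding change of basis in $\Lambda/b\Lambda$ is bounded together with its inverse. Each later correction in Step 2 is bounded as well. Finally, at $\lambda=1$ the frame $w_i$ differs from the model frame by a matrix whose coefficients, and those of its inverse, are bounded, again by \eqref{limit}. This proves the claim.

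\smallskip
{\bf Step 4. Comparison with $h_s$.} The coefficients of $\log\det\widehat h$ are bounded harmonic functions, so after rescaling we may assume $\det\widehat h=1$. Write $\widehat h$ in the gauge $e(a+ib)$. Its constant term is a bounded harmonic metric, hence equals $h_a$. If $\widehat h$ differed from the Taylor series of $h_{a+ib}$, the first nonzero coefficient of the difference would give a bounded traceless solution of $L\xi=0$. Such a solution is flat, hence zero. So the two series agree.

\smallskip
{\bf Step 5. Analytic continuation.} Fix $\lambda$ and a loop $\gamma$. Let $\Xi(s)$ be the difference between the trace of the monodromy of $\cA(s,\lambda)$ along $\gamma$ and $\chi_\sigma(\gamma)$. It is real analytic on $\Omega$. Choose $\eta>0$ such that $\Omega$ contains every $a+ib\ne0$ with $|a|,|b|<\eta$. By Steps 2 and 4, we have $\Xi(s_k+ib)=0$ for large $k$ and $|b|<\eta$. For fixed $b\in(0,\eta)$, the function $a\mapsto\Xi(a+ib)$ is analytic on $(-\eta,\eta)$, and its zeros accumulate at $0$. So $\Xi$ vanishes on an open set. Since $\Omega$ is connected, $\Xi=0$.
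\end{proof}

\begin{corollary}\label{allreal}
For every real $a\in\Omega$, the connection $\nabla(a)$ is Hodge, with Hodge metric $h_a$.
\end{corollary}

\begin{proof}
We follow Simpson's argument (\cite{Si2}, Section 4). Take $\lambda$ with $|\lambda|=1$ which is not a root of unity. By Theorem \ref{twistor}, there is an isomorphism $U$ from $\cA(a,1)$ to $\cA(a,\lambda)$. The metric $k$ is harmonic for both connections, and $U^{\pm1}$ are bounded by \eqref{asym}. By uniqueness of the harmonic metric, we may assume that $U$ is unitary. Then $d_AU=0$ and $U\phi U^{-1}=\lambda^{-1}\phi$. The eigenbundles of $U$, suitably numbered, are the required $H^p$.
\end{proof}

\section{Schlesinger transforms and periodicity}

\subsection{Good integers}

Call $n\in\Z$ {\bf good} if $\cE_n(s)$ is trivial for all but finitely many $s\in\Omega$.

\begin{lemma}\label{good}
There is $m\ge1$ such that all but finitely many multiples of $m$ are good.
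\end{lemma}

\begin{proof}
Near $z_j$ write $B=B(z)\,dz/z$, and use the block decomposition given by the eigenspaces of $B_j$. There are unique formal series $\widehat g=1+\sum_{l\ge1}\widehat g_lz^l$ and $M=B_j+O(z)$, with all $\widehat g_l$ off-diagonal and $M$ block diagonal, such that
$$
s^{-1}z\,\partial_z\widehat g=B(z)\widehat g-\widehat gM .
$$
Indeed, at order $l$ one has to invert $l/s-\ad B_j$ on off-diagonal matrices. So each $\widehat g_l$ is rational in $s$ and regular at $s=\infty$. For $s\in\Omega$ the series $\widehat g^{-1}g_j$ is block diagonal, so $\cE_n(s)$ is also defined by the frames $\widehat gz^{nB_j}$. Only a finite jet of $\widehat g$ matters here. Thus the bundles $\cE_n(s)$ form an algebraic family which extends to $s=\infty$. Triviality is an open condition, so $n$ is good if $\cE_n(\infty)$ is trivial.

Let $\pi:\Sigma\to\PP^1$ be the spectrum of the commutative $\cO$-subalgebra of $\cO\otimes\operatorname{End}V$ generated by the values of $B$ on logarithmic vector fields. This is a projective curve, possibly reducible and nonreduced, and $\cO\otimes V=\pi_*\mathcal F$ for a coherent sheaf $\mathcal F$ on $\Sigma$. The points of $\Sigma$ over $z_j$ correspond to the eigenvalues $\theta$ of $B_j$. Let $\mathcal L$ be the invertible sheaf on $\Sigma$ generated by $z^\theta$ at each of these points and by $1$ elsewhere. At $s=\infty$ the series $\widehat g$ block diagonalizes $B(z)$, so
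$$
\cE_n(\infty)=\pi_*(\mathcal F\otimes\mathcal L^n).
$$

On the normalization of each reduced irreducible component of $\Sigma$, the eigenvalue of $B$ is a logarithmic $1$-form. The degree of $\mathcal L$ there is minus the sum of the residues of this form, which is $0$. Hence $\mathcal L$ lies in the algebraic group $\operatorname{Pic}^0(\Sigma)$ (\cite{BLR}, Section 9.2). Let $\Gamma$ be the identity component of the Zariski closure of the subgroup generated by $\mathcal L$, and choose $m$ such that $\mathcal L^m$ generates a dense subgroup of $\Gamma$. The condition
$$
H^0\bigl(\Sigma,\mathcal F\otimes\mathcal L'\otimes\pi^*\cO(-1)\bigr)=0
$$
on $\mathcal L'\in\Gamma$ is open, and it holds at the identity. By Theorem \ref{SML}, it holds for $\mathcal L'=\mathcal L^n$ for all but finitely many $n\in m\Z$. For these $n$ the degree zero bundle $\cE_n(\infty)$ is trivial.
\end{proof}

\begin{proposition}\label{unip}
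If $n$ is good, then $\rho_n$ is unipotent, that is, $\chi_n\equiv N$.
\end{proposition}

\begin{proof}
By Corollary \ref{allreal}, Lemma \ref{filt} applies to $a=n+\ep$ for all small $\ep>0$. Represent a free homotopy class $\gamma$ by an immersed annulus. By Lemma \ref{filt}(ii) and the Cauchy--Schwarz inequality, one of the parallel loops in this annulus satisfies $\oint|\Psi|\le C_\gamma\sqrt\ep$. Since $d_A$ is unitary, $|\chi_{n+\ep}(\gamma)|\le Ne^{C_\gamma\sqrt\ep}$. Letting $\ep\to0$, we get $|\chi_n(\gamma)|\le N$ for all $\gamma$.

A semisimple representation with bounded character is unitary. So the semisimplification of $\rho_n$ is unitary. Its local monodromies have all eigenvalues equal to $1$, so they are trivial, and they generate $\pi_1(X)$.
\end{proof}

\subsection{A bound on the degree}\label{degree}

Let $\mathcal M$ be the vector space of $\operatorname{End}V$-valued $1$-forms on $\PP^1$ with logarithmic poles in $S$, and let $\mathcal B=\mathcal M/\!/GL(V)$. The coordinate ring of $\mathcal B$ is generated by finitely many traces of words in the residues. The monodromy character of $d-R$ is an invariant holomorphic function of $R\in\mathcal M$, so it defines a holomorphic function $\chi$ on $\mathcal B$.

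By a {\bf line} we mean a morphism $\ell:\mathbb A^1\to\mathcal B$ with the following two properties. First, the trace of every word of length $r$ pulls back to a polynomial of degree at most $r$. Second, the $j$-th residue at $\ell(s)$ has the same characteristic polynomial as $sB_j$. Lines form an affine variety of finite type.

\begin{proposition}\label{line}
If $n$ is good, there is a line $\ell_n$ such that $\chi(\ell_n(s))=\chi_{n+s}$ for all $s\in\C$.
\end{proposition}

\begin{proof}
When $\cE_n(\sigma)$ is trivial, $\nabla(\sigma)$ takes the form $d-R(\sigma)$ in a global frame of this bundle, with $R(\sigma)\in\mathcal M$. The traces of words in the residues of $R(\sigma)$ are rational functions of $\sigma$. It suffices to show that for all but finitely many $\sigma\in\Omega$ the frame can be chosen so that
\begin{equation}\label{bound}
\|R(\sigma)\|\le C(1+|\sigma|),
\end{equation}
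with $C$ independent of $\sigma$. Indeed, the trace of a word of length $r$ is then a polynomial of degree at most $r$, and we can take $\ell_n(s)=[R(n+s)]$.

Fix $a=n+\ep$ as in Lemma \ref{filt}, and a point $x_0\in X$. Consider the operators
$$
\bar\partial_{b,\lambda}=\cA(a+ib,\lambda)^{0,1}:\ \mathcal W=e^{t/2}C^{1,1/2}\longrightarrow e^{t/2}C^{0,1/2}.
$$
They are defined also for $\lambda=0$, and by Proposition \ref{analytic} they depend continuously on $(b,\lambda)$ in the operator norm. The operator $\bar\partial_{0,0}$ defines the holomorphic structure of $\bigoplus_pF^p/F^{p+1}$. Its indicial roots are congruent to the numbers $\ep\theta$ modulo $\Z$, so it is Fredholm on $\mathcal W$. By Lemma \ref{filt}(iii), an element of its kernel which vanishes at $x_0$ is zero. Hence
$$
\|v\|_{\mathcal W}\le C\bigl(\|\bar\partial_{0,0}v\|+|v(x_0)|\bigr).
$$
It follows that for small $\eta>0$ and $|b|,|\lambda|\le\eta$ we have
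\begin{equation}\label{apriori}
\|v\|_{\mathcal W}\le2C|v(x_0)|\qquad\text{for all }v\in\mathcal W\text{ with }\bar\partial_{b,\lambda}v=0 .
\end{equation}
We also require $\kappa(\ep+\eta^2)<1/2$.

Let $\lambda\ne0$, and suppose that $\sigma=a+\frac{ib}2(\lambda^{-1}+\lambda)$ lies in $\Omega$ and that $\cE_n(\sigma)$ is trivial. By Theorem \ref{twistor}, we may identify $\nabla(\sigma)$ with $\cA(a+ib,\lambda)$. We claim that the global sections of $\cE_n(\sigma)$ then lie in $\mathcal W$.

By \eqref{asym} and Levinson's theorem, along a ray in the $j$-th end there is a basis of flat sections of the form $e^{-\beta\theta t}(w+o(1))$, where $w$ runs over an eigenbasis of $B_j$ and $\theta$ is its eigenvalue. Also, the transport around the circle at height $t$ tends to $e^{2\pi i\sigma B_j}$. If $\operatorname{Re}\beta\ne0$, the local monodromy therefore acts by $e^{2\pi i\sigma\theta}$ on the graded piece of the growth filtration corresponding to $\theta$. These numbers are distinct. So in all cases a flat section with monodromy $e^{2\pi i\sigma\theta}$ is $O(|e^{-\beta\theta t}|)$.

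The bundle $\cE_n(\sigma)$ is locally generated by the products of such sections with $z^{(n-\sigma)\theta}$. Since $\sigma-\beta-n=\ep+ib\lambda$, these products are
$$
O\bigl(e^{t\theta\operatorname{Re}(\ep+ib\lambda)}\bigr)=O(e^{t/2}).
$$
The claim follows by the Schauder estimates.

Now choose the global frame $\mathbf v$ of $\cE_n(\sigma)$ with $\mathbf v(x_0)=1$. By \eqref{apriori}, on a fixed small disk around $x_0$ the matrices $\mathbf v$, $d\mathbf v$ and $\mathbf v^{-1}$ are uniformly bounded. The connection form of $\cA(a+ib,\lambda)$ is $O(|\lambda|^{-1})$. So $R(\sigma)=O(|\lambda|^{-1})$ on this disk. Since $\mathcal M$ is finite dimensional, $\|R(\sigma)\|=O(|\lambda|^{-1})$.

Finally, given $\sigma\ne a$, put $b=\eta\min(1,|\sigma-a|)$, and let $\lambda$ be the smaller root of the equation $\lambda^{-1}+\lambda=2(\sigma-a)/(ib)$. The right hand side has absolute value $2\max(1,|\sigma-a|)/\eta$. For small $\eta$ we get $|\lambda|\le\eta$ and $|\lambda|^{-1}=O(1+|\sigma|)$. This proves \eqref{bound}.
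\end{proof}

\subsection{Rigidity}

The next proposition uses only that the eigenvalues of the $B_j$ are integers. Let $\mathcal Z_m$ be the set of lines $\ell$ such that $\chi(\ell(n))\equiv N$ for all positive multiples $n$ of $m$.

\begin{proposition}\label{rigid}
The set $\mathcal Z_m$ is Zariski closed. As $\ell$ runs over $\mathcal Z_m$, only finitely many different functions $s\mapsto\chi(\ell(s))$ occur.
\end{proposition}

\begin{proof}
Let the residues of $R\in\mathcal M$ have the same eigenvalues as the $nB_j$. The connection $d-R$ is unipotent if and only if it is equivalent, by a rational gauge transformation, to $d-R'$ with $R'\in\mathcal M$ strictly upper triangular. The poles of such a transformation have order at most $n\kappa$. So unipotence is a constructible condition. It is closed in the classical topology, hence Zariski closed. This proves the first statement.

For the second, it suffices to show that $\chi(\ell_\tau(s))$ does not depend on $\tau$ for any family of lines $\ell_\tau\in\mathcal Z_m$ parametrized by a smooth connected affine curve $T$. Let $\overline T$ be the smooth compactification of $T$. There is a normal surface $Y$, finite over $\PP^1_s\times\overline T$, on which the map $(s,\tau)\mapsto\ell_\tau(s)$ lifts to a rational map $R:Y\dashrightarrow\mathcal M$. Choose an affine coordinate $z$ and a cyclic vector for $d-R$. We obtain an operator
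$$
P=\partial_z^N+c_1\partial_z^{N-1}+\dots+c_N,\qquad c_i\in\C(Y)(z).
$$

Let $Y_\infty\subset Y$ be an irreducible curve lying over $\PP^1_s\times\{\tau_\infty\}$, where $\tau_\infty\in\overline T\setminus T$. We claim that no $c_i$ has a pole along $Y_\infty\times\PP^1_z$. Suppose that one does. The function $s$ is nonconstant on $Y_\infty$. So for all but finitely many $n$, a component $Y_n$ of the curve $s=n$ meets $Y_\infty$ at a point $y$ with the following properties: the form $R$, the cyclic vector and $P$ specialize to $Y_n$, and the restriction of $c_i$ to $Y_n$ has a pole along $\{y\}\times\PP^1_z$. Take such an $n$ which is a positive multiple of $m$.

The connection is unipotent at the general point of $Y_n$. By the algebraic description above, it is unipotent over the algebraic closure $\mathbb F$ of $\C(Y_n)$. Therefore
$$
P|_{Y_n}=\prod_{i=1}^N\Bigl(\partial_z-\frac{\partial_zu_i}{u_i}\Bigr),\qquad u_i\in\mathbb F(z)^\times .
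$$
Extend the valuation at $y$ to $\mathbb F$, and then to the Gauss valuation of $\mathbb F(z)$. The operator $\partial_z$ does not decrease this valuation. So all coefficients of $P|_{Y_n}$ are integral, which is a contradiction. The claim is proved.

Fix a loop $\gamma$. For all but finitely many $y\in Y_\infty$, the $c_i$ are holomorphic near the product of $\{y\}$ with a suitable representative of $\gamma$. The trace of the monodromy of $P$ along this loop is bounded near $y$, and it equals $\chi(\ell_\tau(s))(\gamma)$ at general points. Thus for all but finitely many $s$, the holomorphic function $\tau\mapsto\chi(\ell_\tau(s))(\gamma)$ is bounded on $T$. So it is constant, and by continuity this holds for all $s$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

Take $m$ as in Lemma \ref{good}. For every sufficiently large multiple $n$ of $m$, Proposition \ref{line} gives a line $\ell_n$, and $\ell_n\in\mathcal Z_m$ by Proposition \ref{unip}. By Proposition \ref{rigid}, there are two such integers $n\ne n'$ with $\chi_{n+s}=\chi_{n'+s}$ for all $s$. This proves statement $(*)$ of Subsection \ref{reduction}, and hence the theorem. \qed

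\section{Applications}

\subsection{Pencils with members of geometric origin}

A connection is {\bf of geometric origin} if on a dense open set it is a direct summand of the Gauss--Manin connection of a smooth projective morphism. Such a connection is Hodge, and its local monodromies are quasiunipotent.

\begin{corollary}\label{AO}
Let $\nabla$ be any logarithmic pencil on $X\subset\mathbb A^r$. Then at least one of the following holds:

(i) $\nabla(ms)$ is periodic for some integer $m\ge1$;

(ii) there is $\ep>0$ such that no $\nabla(s)$ with $s\in\Q$ and $0<|s|<\ep$ is of geometric origin.

In particular, (i) holds if $\nabla(1/k)$ is of geometric origin for infinitely many integers $k$.
\end{corollary}

\begin{proof}
If (ii) fails, then $\nabla$ is a Hodge pencil. For each exponent $\theta$, the number $e^{2\pi is\theta}$ is a root of unity for some nonzero rational $s$, so $\theta$ is rational. Now apply Theorem \ref{main}.
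\end{proof}

\subsection{$p$-curvature of Hodge pencils}

\begin{corollary}\label{pcurv}
Let $X\subset\mathbb A^r$ be defined over $\overline\Q$, and let $\nabla$ be a Hodge pencil on $X$ with rational exponents. For instance, $\nabla(s)$ may be unitary for small real $s$. Then:

(i) after a constant change of basis, $B$ is defined over $\overline\Q$;

(ii) for almost all primes $p$, the $p$-curvature of the reduction of $\nabla(s)$ is isospectral to $(s-s^p)B^{(1)}$;

(iii) $\nabla(s)$ is globally nilpotent for every $s\in\Q$.
\end{corollary}

\begin{proof}
(i) Rescale $B$ so that the exponents are integers, and restrict it to a generic line defined over $\overline\Q$. By Theorem \ref{main}, $\chi_s$ has an integer period $m$. Since $\chi_0\equiv N$, the line $s\mapsto[sB]$ belongs to $\mathcal Z_m$. So do its conjugates under $\operatorname{Aut}(\C/\overline\Q)$, because unipotence is an algebraic condition defined over $\overline\Q$. By Proposition \ref{rigid} and Lemma \ref{small}(ii), the point $[B]\in\mathcal B$ has finitely many conjugates. So it is defined over $\overline\Q$. The tuple $(B_j)$ is semisimple by Subsection \ref{reduction}, hence it is conjugate to a tuple over $\overline\Q$.

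(ii), (iii) The shift operator of $\nabla(ms)$ is an invertible solution of a system of linear equations over $\overline\Q(s)$. So it can be chosen over $\overline\Q$ and reduced modulo almost all primes. Now apply \cite{EV2}, Theorem 3.3 and Corollary 3.10, to the pencil $d-s(mB)$, and use that $m^p=m$ in $\mathbb F_p$.
\end{proof}

\subsection{Remarks and a question}

\begin{remark}
Rationality of the exponents is necessary in Theorem \ref{main}. The rank one pencil with $B=\frac{dz}z+\sqrt2\,\frac{dz}{z-1}$ is unitary for real $s$, and no rescaling of it is periodic.

The theorem also fails on curves of positive genus. There, every divisor of degree zero is the residue divisor of a logarithmic form $B$ with purely imaginary periods. The pencil $d-sB$ is unitary for real $s$, but it can be periodic after rescaling only if the divisor is torsion.
\end{remark}

\begin{remark}
For a pencil with several parameters, Theorem \ref{main} applies to each line through the origin on which its hypotheses hold. We do not prove that these lines have a common lattice of periods.
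\end{remark}

The assumption $s_k\to0$ is used in Theorem \ref{twistor}, where it makes the Hodge filtration constant. We do not know whether it can be dropped.

\begin{question}
Let $\nabla$ be a logarithmic pencil on $X\subset\mathbb A^r$ such that $\nabla(s)$ is of geometric origin for infinitely many rational $s$. Is $\nabla(ms)$ periodic for some $m\ge1$?
\end{question}

\end{document}
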